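\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ga}{\Gamma}
\newcommand{\Cen}{\mathbf C}
\newcommand{\Nor}{\mathbf N}
\newcommand{\Zen}{\mathbf Z}
\newcommand{\KK}{\mathsf K}
\newcommand{\PP}{\mathsf P}
\newcommand{\MM}{\mathsf M}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Sym}{\mathrm S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\it #2}\par}

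\begin{document}

\title[Arc-transitive multicirculants]{The structure of arc-transitive multicirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 20B15, 05C25}
\keywords{Semiregular group, multicirculant, bi-dihedrant, arc-transitive graph}

\begin{abstract}
A graph is a \emph{$k$-circulant} if it has a semiregular cyclic group of automorphisms with $k$ orbits. Kov\'acs and Li determined the structure of arc-transitive $1$-circulants. We prove a structure theorem for every $k$ and every valency. Once twin vertices are identified, a connected arc-transitive $k$-circulant is a twisted product of complete graphs, graphs defined by projective spaces, and one cyclotomic digraph whose complexity is bounded in terms of $k$. This follows from a description of the normal structure of its arc-transitive groups. We deduce that a connected $2$-arc-transitive $k$-circulant of large valency is a complete graph or a known dihedrant. We also answer a question of Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c for all but finitely many valencies.
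\end{abstract}

\maketitle

\section{Introduction}

Let $c$ be a permutation of a finite set $\Omega$. We define the \emph{weight} of $c$ to be $|\Omega|$ divided by the greatest common divisor of the cycle lengths of $c$. If $\la c\ra$ is \emph{semiregular}, that is, all cycles have the same length, then the weight is the number of cycles. We work with bounded weight because it passes to the action on a block system, whereas semiregularity does not.

The study of primitive groups containing a permutation with few cycles goes back to Burnside and Schur. These groups were classified by Jones \cite{Jones} and Li \cite{Li03} for one cycle, by M\"uller \cite{Muller} for two, and by Guest, Morris, Praeger and Spiga \cite{GMPS16} for at most four. Pan, Yin and Zhou \cite{PYZ} used the last result to find the quasiprimitive groups having a semiregular dihedral subgroup with two orbits. Imprimitive groups are much more varied, since every iterated wreath product of cyclic and symmetric groups contains a full cycle. Our first theorem shows that a mild condition on one orbital digraph restores a rigid structure, whatever the weight.

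Digraphs are finite and may have loops, and a graph is a loopless symmetric digraph. A digraph $\Ga$ is \emph{$G$-arc-transitive} if $G\le\Aut\Ga$ is transitive on the vertices and on the arcs. Two vertices are \emph{twins} if they have the same out-neighbours and the same in-neighbours, and $\Ga$ is \emph{twin-free} if no two distinct vertices are twins. Every vertex-transitive digraph is a lexicographic product $\Ga[\overline\KK_t]$ with $\Ga$ twin-free. We write $\Ga_\BB$ for the quotient of $\Ga$ by a partition $\BB$, and $\Ga_N$ if $\BB$ is the set of orbits of a group $N$.

We say that a quasisimple group acts \emph{naturally}, with \emph{degree} $m$, if it induces either
\begin{itemize}
\item $\Alt_m$ on $m$ points, or
\item the action of $\SL_d(q)$ on the orbits of a group $D\le\FF_q^*$ on the nonzero vectors of $\FF_q^d$ or of its dual, where $m=(q^d-1)/(q-1)$.
\end{itemize}
In the four theorems below, $f$ denotes a suitable function of $k$ alone.

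\begin{theorem}\label{Thm-1}
Let $\Ga$ be a connected twin-free $G$-arc-transitive digraph, and let $c\in G$ have weight at most $k$. Then $G$ has normal subgroups $E$, $Z$, $K$ and $A$, with $K\le Z$ and $A\le Z\cap\la c\ra$, such that the following hold.
\begin{itemize}
\item[(1)] $E$ centralizes $Z$, and is the central product of $r\ge0$ quasisimple normal subgroups $L_1,\dots,L_r$ of $G$. Each $L_i$ acts naturally on each of its orbits, with degree $m_i$ say.
\item[(2)] $Z/K$ is cyclic, and the orbits of $K$ have length at most $f(k)$.
\item[(3)] $EZ$ has at most $f(k)$ orbits, and $m_1\cdots m_r\le f(k)\lcm(m_1,\dots,m_r)$.
\item[(4)] $\Ga_{EA}$ has out-valency at most $f(k)$.
\end{itemize}
\end{theorem}

The motivation comes from graph theory. A graph or digraph is a \emph{$k$-circulant} if it has a semiregular cyclic group of automorphisms with $k$ orbits. The cases $k=1$ and $k=2$ are the circulants and the bicirculants. Cayley graphs of dihedral groups (\emph{dihedrants}) are $2$-circulants, and bi-Cayley graphs of dihedral groups (\emph{bi-dihedrants}) are $4$-circulants. By the theorem of Kov\'acs \cite{Kovacs} and Li \cite{Li05}, in the form given in \cite{LXZ}, a connected arc-transitive circulant is
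\[
(\Sigma\times\KK_{m_1}\times\cdots\times\KK_{m_r})[\overline\KK_t],
\]
where $\Sigma$ is a normal circulant and the factors of the direct product have coprime orders.

For $k\ge2$, earlier work is mainly of three kinds. It treats small valencies \cite{AHK,GKLV,KKMW}, or assumes more symmetry \cite{DMM,Jin}, or determines only a minimal normal quotient. The last was done for bicirculants by Devillers, Giudici and Jin \cite{DGJ} and for bi-dihedrants in \cite{PYZ}. It leaves open which multicovers of the quotient occur, and these may have arbitrarily large fibres. Our second theorem describes the graph itself, for all $k$.

Call a digraph \emph{$s$-cyclotomic} if it has a semiregular cyclic group $A$ of automorphisms with the following property: each out-neighbourhood meets at most $s$ orbits of $A$, and meets each of them in an orbit of a group of affine maps $x\mapsto ax+b$. Here the $A$-orbits are identified with $\ZZ_{|A|}$. Normal arc-transitive circulants are $1$-cyclotomic. The digraphs $\PP(d,q)$, and the product $\otimes$, which is a direct product with scalars identified, are defined in Section~\ref{Sec-ex}.

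\begin{theorem}\label{Thm-2}
Every connected arc-transitive $k$-circulant digraph is isomorphic to
\[
(\Sigma\otimes\Phi_1\otimes\cdots\otimes\Phi_r)[\overline\KK_t]
\]
for some $r\ge0$ and $t\ge1$, where
\begin{itemize}
\item[(1)] each $\Phi_i$ is a complete graph $\KK_{m_i}$, a point-hyperplane incidence graph $B(\PG(d_i-1,q_i))$ or a pairing digraph $\PP(d_i,q_i)$, with $m_i=(q_i^{d_i}-1)/(q_i-1)$ in the last two cases;
\item[(2)] $m_1\cdots m_r\le f(k)\lcm(m_1,\dots,m_r)$;
\item[(3)] $\Sigma$ is $f(k)$-cyclotomic and has an automorphism with at most $f(k)$ cycles.
\end{itemize}
\end{theorem}

We give two applications. A vertex-transitive graph is \emph{locally primitive} if the stabilizer of a vertex is primitive on its neighbours. This includes the $2$-arc-transitive graphs, which have been classified among circulants \cite{ACMX}, dihedrants \cite{DMM,QDK} and bicirculants \cite{Jin}. It turns out that increasing $k$ produces no further $2$-arc-transitive graphs of large valency.

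\begin{theorem}\label{Thm-3}
Let $\Ga$ be a connected locally primitive $k$-circulant graph of valency at least $3$. Then one of the following holds:
\begin{itemize}
\item[(1)] $\Ga$ is a cyclic normal cover of a graph with at most $f(k)$ vertices;
\item[(2)] $\Ga$ has prime valency, and $\Aut\Ga$ is regular on the arcs and has a cyclic normal subgroup with at most two orbits;
\item[(3)] $\Ga$ is a Mathon graph $\MM(q,\rho)$;
\item[(4)] $\Ga$ is $\KK_m$, $\KK_{m,m}$, $\KK_{m,m}-m\KK_2$, $B(\PG(d-1,q))$ or $\Ga(d,q,\rho)$.
\end{itemize}
If $\Ga$ is $2$-arc-transitive of valency at least $f(k)$, then {\rm(4)} holds, and so $\Ga$ is a complete graph or a dihedrant.
\end{theorem}

Let $\mathcal F(d)$ be the family of $d$-valent bicirculants in which one of the two orbits induces a cycle. For $d=3,4,5$ it contains the generalized Petersen, rose window and Taba\v cjn graphs. Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c \cite[Question 1.1]{JMSV} asked for which $d>6$ it contains an edge-transitive graph. Kov\'acs and Ruff \cite{KR} showed that there is none of twice odd order.

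\begin{theorem}\label{Thm-4}
Let $\Ga$ be a connected arc-transitive digraph of out-valency $\delta$, and let $C\le\Aut\Ga$ be cyclic and semiregular with $k$ orbits. If a vertex has an out-neighbour in some orbit of $C$, then it has at least $\delta/f(k)$ out-neighbours in that orbit. In particular, $\mathcal F(d)$ contains an edge-transitive graph for only finitely many $d$.
\end{theorem}

Every graph on $k$ vertices is a $k$-circulant, so a theorem for all $k$ must allow some unspecified data of bounded size. We do not enumerate these data for particular $k$, and the function $f$ given by the proof is very large. The classification of finite simple groups enters through Proposition~\ref{Simple} and the O'Nan--Scott theorem. The main new step is Lemma~\ref{Key}, which says that collapsing bounded blocks of a twin-free digraph creates only bounded twin classes. It allows us to lower the number of cycles of $c$ repeatedly, until the generalized Fitting subgroup can be determined.

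\section{Preliminaries}

We write $G_B$ and $G_{(B)}$ for the setwise and pointwise stabilizers of a set $B$, and $G^B$ for the group induced on $B$. If $A$ is abelian and $e$ is an integer, then $A^e$ is the group of $e$-th powers. The \emph{type} of a quasisimple group $L$ is $L/\Zen(L)$. A \emph{component} of $G$ is a subnormal quasisimple subgroup. Distinct components commute, and the product $F^*(G)$ of the components and the Fitting subgroup contains its own centralizer. We shall use the fact that if $M$ and $N$ are normal in a transitive group, then $|u^{MN}|\le|u^M||u^N|$.

\subsection{Results on simple groups}

For a nonabelian simple group $T$, let $\mu(T)$ be the largest order of an element of $\Aut T$, and let $m(T)$ be the least index of a proper subgroup. Recall that a permutation of degree $\ell$ has order at most $3^{\ell/3}$.

\begin{proposition}\label{Simple}
Fix $s\ge1$. The following hold for all but finitely many $T$.
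\begin{itemize}
\item[(a)] $s\mu(T)<|T|^{1/2}$.
\item[(b)] $s\mu(T)<m(T)$, unless $T$ is $\Alt_m$ or $\PSL_d(q)$.
\item[(c)] If $T=\PSL_d(q)$, then $\mu(T)\le m(T)=(q^d-1)/(q-1)$, and each proper subgroup of index at most $s\,m(T)$ fixes a point or a hyperplane.
\item[(d)] If $T=\Alt_m$, then each proper subgroup of index at most $s\mu(T)$ lies between the pointwise and setwise stabilizers of a $j$-subset, where $1\le j<m/2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{GMPS15}, with finitely many exceptions $\mu(T)\le m(T)$ if $T$ is linear, and $\mu(T)\le m(T)^{3/4}$ if $T$ is neither linear nor alternating. Also $\mu(\Alt_m)\le3^{m/3}$ for $m>6$. The values of $m(T)$ are listed in \cite[Section 3]{GMPS15}, and satisfy $m(T)\le|T|^{1/2}$ for large $T$. This gives (a), (b) and the first part of (c). Part (d) follows from \cite[Theorem 5.2A]{DM}, since $s3^{m/3}<\frac12\binom m{\lfloor m/2\rfloor}$ for large $m$.

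For the rest of (c), note that $m(T)<2q^{d-1}$, while the stabilizer of a subspace of dimension between $2$ and $d-2$ has index at least $q^{2d-4}$. An irreducible maximal subgroup is geometric, and is then listed in \cite[Chapter 4]{KL}, or has order $O(q^{\max(3d,\,d(d+1)/2)})$ by \cite{Liebeck}. For $d\ge5$ its order is $O(q^{d(d+1)/2})$ in both cases, which suffices. For $d\le4$ the assertion is read from the tables in \cite[Chapter 8]{BHR}.
\end{proof}

Suppose that $L$ is quasisimple of large order and acts naturally on each of its orbits. If $L$ is linear, we regard the action as one of $\SL_d(q)$. The stabilizer of $u$ then lies between the stabilizer $Q_u$ of a nonzero vector or covector and the stabilizer $P_u$ of the corresponding point or hyperplane. We denote this point or hyperplane by $\pi(u)$. If $L=\Alt_m$, then $\pi(u)$ denotes the element of $\{1,\dots,m\}$ fixed by $L_u$. In both cases $\pi(u)$ may be identified with $\Nor_L(L_u)$, so $\pi$ is equivariant under every permutation normalizing $L$. When $d\ge3$, the group $Q_u=q^{d-1}{:}\SL_{d-1}(q)$ is perfect, and the least index of a proper subgroup of $Q_u$ tends to infinity with $|L|$.

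\subsection{Five technical lemmas}

\begin{lemma}\label{Weight}
Let $g$ be a permutation of degree $n$ and weight at most $k$, preserving a partition $\BB$ into blocks of size $b$. Let $C_0$ be the kernel of $\la g\ra$ on $\BB$, and let $B\in\BB$.
\begin{itemize}
\item[(a)] Each cycle of $g$ has length at least $n/k$, and the order of $g$ divides $k!\,n$.
\item[(b)] The weight of $g$ on $\BB$ is at most $k$, and so is the weight on $B$ of a generator of $\la g\ra_B$.
\item[(c)] $|\la g\ra_B:C_0|$ divides $k!$, and $b$ divides $k!\,|C_0|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the weight and put $\theta=n/(wb)$. The cycle lengths of $g$ are $a_1b\theta,a_2b\theta,\dots$, where the $a_i$ are positive integers with sum $w$. This gives (a). The cycle of $g$ on $\BB$ through $B$ has length $j\theta$, where $j$ is a sum of some of the $a_i$. The cycles of $g^{j\theta}$ on $B$ have lengths $a_ib/j$ for these $a_i$. So the two weights in (b) divide $w$ and $j$ respectively. The order $o$ of $g$ on $\BB$ divides the integer $k!\,\theta$. Hence $|\la g\ra_B:C_0|=o/(j\theta)$ divides $k!$, and
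$k!\,|C_0|=\frac{|\la g\ra|}{b\theta}\cdot\frac{k!\,\theta}{o}\cdot b$ is a multiple of $b$.
\end{proof}

Part (b) will be used without comment. It lets us apply the next two lemmas to each orbit of a normal subgroup.

\begin{lemma}\label{Affine}
Let $A\ne1$ be a regular abelian $p$-group normalized by a permutation $g$ of weight $w\le k$. Then $|A|\le4k^2\exp(A)$. If $w=1$ and $A$ is elementary abelian, then $|A|=p$ or $4$.
\end{lemma}

\begin{proof}
Write $A$ additively, so that $g$ is an affine map of $A$. The cycle lengths of the $p$-part $h$ of $g$ are multiples of $|A|/w$. Let $d$ be the rank of $A$, and let $p^a$ be the least power of $p$ exceeding $d$. On $A/pA$ the map $h$ is represented by a unipotent matrix of size $d+1$, so $h_1=h^{p^a}$ is trivial on $A/pA$. The linear part of $h_1$ is then trivial on every $p^iA/p^{i+1}A$. By induction, $h_1^{p^{i-1}}$ maps $0$ into $p^iA$. Thus the cycle of $h$ through $0$ has length at most $p^{a-1}\exp(A)\le d\exp(A)$.

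So $x=|A|/\exp(A)$ satisfies $p^{d-1}\le x\le wd$. As $d\le1+\log_2x\le2\sqrt x$, we get $x\le4w^2$. If $w=1$ then $p^{d-1}\le d$, so $d=1$ or $p^d=4$.
\end{proof}

The next lemma uses order estimates in the manner of \cite{GMPS15,GMPS16}.

\begin{lemma}\label{Semisimple}
There is $n_0=n_0(k)$ with the following property. Let $N$ be a transitive group on $B$ which is a central product of $\ell\ge1$ quasisimple groups of type $T$, and which is normalized by a permutation $g$ of weight at most $k$. Then $|N|$ is bounded in terms of $k$ and $|T|$. If $|T|>n_0$, then $\ell=1$ and $N$ acts naturally.
\end{lemma}

\begin{proof}
Let $X=\la N,g\ra$ and $Y=\Cen_X(N)$. Then $Y$ is semiregular. It is abelian, since $Y\cap N$ is central in $Y$ with cyclic quotient. Let $\bar B$ be the set of $Y$-orbits. An element of $N$ fixing a $Y$-orbit acts on it as an element of $Y$. So the kernel of $N$ on $\bar B$ is abelian, and $N$ induces $T^\ell$ on $\bar B$. Since $N$ is perfect, $X/Y$ embeds in $\Aut T\wr\Sym_\ell$. Moreover $gY$ has order at least $|\bar B|/k$.

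Take a minimal set of simple factors whose product is transitive on $\bar B$, say with $i$ members. Adjoining them one at a time multiplies the orbit length by at least $5$ each time, so $|\bar B|\ge5^i$. The product of the other factors is semiregular, so $|\bar B|\ge|T|^{\ell-i}$. Hence $5^{\ell/2}\le|\bar B|\le k\,3^{\ell/3}|\Aut T|$. This bounds $\ell$, and hence $|N|$. From now on $T$ is large in terms of $k$.

\smallskip\noindent{\bf Case 1.} Suppose that $\ell=1$.

Then $|\bar B|\le k\mu(T)$, so $T$ is alternating or linear by Proposition~\ref{Simple}(b). Let $H$ be the stabilizer of a $Y$-orbit in the covering group $2.\Alt_m$ or $\SL_d(q)$. The stabilizer of a point of this orbit lies between $H'$ and $H$.

Let $T=\Alt_m$. By Proposition~\ref{Simple}(d), $\bar B$ maps equivariantly onto the set of $j$-subsets for some $1\le j<m/2$. If $j\ge2$, then $g$ has at most $k$ cycles on points and on $2$-subsets, since the number of orbits on $j$-subsets is nondecreasing for $j\le m/2$ \cite{LW}. But a cycle of length at least $m/k$ on points gives at least $\lfloor m/2k\rfloor$ cycles on $2$-subsets. So $j=1$. Then $H=2.\Alt_{m-1}$ is perfect, and $N$ acts naturally.

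Let $T=\PSL_d(q)$. By Proposition~\ref{Simple}(c), $H$ has index at most $k$ in the stabilizer of a point or hyperplane. Let $Q$ be the corresponding vector or covector stabilizer. We need $Q\le H'$. For $d\ge3$ this follows from the remarks after Proposition~\ref{Simple}. For $d=2$, the group $H$ acts on $Q\cong\FF_q$ as a group of at least $(q-1)/2k$ scalars. These act semiregularly on the nonidentity elements of $Q/(Q\cap H)$, which has order at most $k$. So $Q\le H$, and $Q=[Q,H]\le H'$.

\smallskip\noindent{\bf Case 2.} Suppose that $\ell\ge2$. We obtain a contradiction by induction on $\ell$.

Let $\Pi$ be a block system of $X$ on $\bar B$, with $|\Pi|>1$, on which $X$ is primitive. Then $N^\Pi\cong T^j$ with $j\ge1$. Its centralizer in $X^\Pi$ is cyclic and normal, hence trivial, so $N^\Pi$ is the socle. By the O'Nan--Scott theorem, either $|\Pi|\ge|T|^{j/2}$, or $\Pi=\Delta^j$ in product action and $g$ permutes the coordinates cyclically. The first is impossible by Proposition~\ref{Simple}(a), since $|\Pi|\le k(2\mu(T))^j$. In the second we may assume that $g^j=(h,\dots,h)$. If $h$ has $a$ cycles, then one of them has length at least $|\Delta|/a$. Counting the cycles of $g^j$ gives
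\[
kj\ge\max\{a^j,(|\Delta|/a)^{j-1}\}\ge|\Delta|^{(j-1)/2}.
\]
So $j=1$. Thus $g$ normalizes a factor $T_1$. By Case 1, it acts with weight at most $k$ on the set $\Pi_1=\pi(\Pi)$ of size $m=m(T)$.

The product $N_2$ of the other factors is trivial on $\Pi$. It is faithful on each of its orbits on $\bar B$, because $T_1$ centralizes it and permutes these orbits transitively. Let $\la g^i\ra$ be the stabilizer of one such orbit. By induction $N_2$ is simple and acts naturally on the orbit. So $g^i$ has weight at most $k$ on the corresponding set $\Pi_2$ of size $m$. As $g$ normalizes $N_2$, the element $g^2$ acts on $\Pi_2$. Let $\lambda$ be one of its cycle lengths there.

Now $i$ is a multiple of a cycle length of $g$ on $\Pi_1$, and $2\lambda$ is a multiple of a cycle length of $g^i$ on $\Pi_2$. So $m$ divides both $k!\,i$ and $2\,k!\,\lambda$. The cycle of length $\lambda$ splits into $\gcd(i,\lambda)\ge m/(2\,k!)$ cycles of $g^{2i}$. But $g^{2i}$ has at most $2k$ cycles on $\Pi_2$. Hence $m\le4k\cdot k!$, a contradiction.
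\end{proof}

\begin{lemma}\label{FullCycle}
Let $N$ be a transitive central product of quasisimple groups, normalized by a permutation $g$ with one cycle. Then distinct components of $N$ have distinct orbit lengths. In particular, $g$ normalizes each component.
\end{lemma}

\begin{proof}
We use induction on the number of components. Let $\Pi$ be a block system with $|\Pi|>1$ on which $X=\la N,g\ra$ is primitive. By the theorems of Burnside and Schur, $X^\Pi$ is soluble or $2$-transitive. It has a component, so it is almost simple. Hence exactly one component $L$ of $N$ is nontrivial on $\Pi$, and $g$ normalizes $L$. As in the preceding proof, the product of the other components is faithful on each of its orbits. By induction they have distinct orbit lengths, so $g$ normalizes each of them. The orbits of any component now form a block system of $\la g\ra$, and such a system is determined by its block size. Since only $L$ is nontrivial on $\Pi$, its orbit length differs from the others.
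\end{proof}

\begin{lemma}\label{Central}
Let $K<N$ be normal subgroups of $G$, where $N/K$ is a central product of quasisimple groups of type $T$. Suppose that $x^e$ centralizes $K$ for all $x\in N$, and that $\exp(T)$ does not divide $e$. Then $L=\Cen_N(K)'$ is a product of components of $G$ of type $T$, and $N=LK$.
\end{lemma}

\begin{proof}
The group $N/\Cen_N(K)K$ has exponent dividing $e$, while every nontrivial quotient of $N/K$ maps onto $T$. So $N=\Cen_N(K)K$. Thus $\Cen_N(K)$ is a central extension of $N/K$, and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{Thm-1}}

Throughout this section, $\Ga$ is a connected twin-free $G$-arc-transitive digraph on a set $\Omega$ of size $n$, the element $c\in G$ has weight at most $k$, and $C=\la c\ra$. A \emph{neighbour} is an in-neighbour or an out-neighbour.

\subsection{Normal subgroups}

Unfaithful kernels of block systems tend to produce twins. This idea is familiar from work on circulants and bicirculants \cite{Li05,KR}, and we use it in the following form.

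\begin{lemma}\label{Twin}
Let $x\in G$.
\begin{itemize}
\item[(a)] If $x\in G_uG_v$ for every neighbour $v$ of $u$, then $x\in G_u$.
\item[(b)] If $(u^x,v)$ is an arc for every arc $(u,v)$, then $x=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the pairs $(u,v)$ and $(u^x,v)$ lie in the same $G$-orbit for each neighbour $v$. So $u$ and $u^x$ are twins. In (b), $(u,v^{x^{-1}})$ is also an arc for every arc $(u,v)$. So $x$ maps every vertex to a twin.
\end{proof}

\begin{lemma}\label{Abelian}
Let $A$ be an abelian normal subgroup of $G$.
\begin{itemize}
\item[(a)] If $A$ induces a cyclic group on each orbit, then $A$ is cyclic and semiregular.
\item[(b)] $A^{(4k^2)!}$ is cyclic.
\item[(c)] If $A$ is cyclic, and $M$ is the kernel of $G$ on the $A$-orbits, then $\Cen_M(A)=A$.
\item[(d)] If $A$ is cyclic, then $|A:A\cap C|$ divides $2\cdot k!$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The order of $A_uA_v$ is the same for all arcs $(u,v)$. Since $A/A_u$ is cyclic, the subgroup $A_uA_v$ is the same for all neighbours $v$ of $u$. By Lemma~\ref{Twin}(a) it equals $A_u$. So $A_u=A_v$ for all arcs, and $A_u=1$ by connectivity.

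(b) On each of its orbits, a Sylow subgroup of $A$ induces the direct product of a cyclic group and a group of order at most $4k^2$, by Lemma~\ref{Affine}. Now apply (a).

(c) On each $A$-orbit, $\Cen_M(A)$ induces the same group as $A$. Again apply (a).

(d) We may assume that $|A|=p^a$. By (c), $M/A$ embeds in $\Aut A$. Suppose that $M/A$ contains multiplication by $1+p^{a-1}$, where $a\ge2$, and $a\ge3$ if $p=2$. The preimage in $M$ of the subgroup it generates is normal in $G$, and is the modular group of order $p^{a+1}$. Its elements of order dividing $p$ form a normal subgroup $V\cong\ZZ_p^2$ of $G$. An element of $V$ acts on an $A$-orbit as $x\mapsto\alpha x+\beta$, where $\alpha\equiv1\pmod{p^{a-1}}$ and $(1+\alpha+\dots+\alpha^{p-1})\beta=0$. The second condition says that $p\beta=0$. So the orbits of $V$ have length $p$, contrary to (a).

It follows that a Sylow $p$-subgroup of $M/A$ has order at most $2$. By Lemma~\ref{Weight}(c), $p^a$ divides $k!\,|C\cap M|$. So it divides $2\cdot k!\,|C\cap A|$.
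\end{proof}

Call a component \emph{large} if its type has order greater than $n_0(k)$, and \emph{small} otherwise.

\begin{lemma}\label{Large}
A large component of $G$ is the only component of its type. It is normal in $G$, and acts naturally on each of its orbits.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Semisimple} to the orbits of the product of all components of the given type. Each vertex $u$ is moved by exactly one of them, say $L(u)$, and this acts naturally on the orbit of $u$. Suppose that $L(u)\ne L(v)$ for one arc $(u,v)$, and hence for all arcs. Then $L(u)$ fixes every neighbour of $u$, contrary to Lemma~\ref{Twin}(a). So $L(u)$ is independent of $u$.
\end{proof}

Suppose that a quasisimple normal subgroup of large order acts naturally on each of its orbits, in $\Ga$ or in a quotient of $\Ga$. Automorphisms of $\PSL_d(q)$ are induced by collineations and correlations. So, by arc-transitivity, one of the following holds for all arcs $(u,v)$ simultaneously:
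\begin{itemize}
\item[(I)] $\pi(u)$ and $\pi(v)$ are distinct points, or distinct hyperplanes;
\item[(II)] $d\ge3$, and they are a point and a hyperplane which are incident;
\item[(III)] $d\ge3$, and they are a point and a hyperplane which are not incident.
\end{itemize}
The possibility $\pi(u)=\pi(v)$ is excluded by connectivity.

\subsection{Collapsing bounded blocks}

Let $\BB$ be a $G$-invariant partition with blocks of size $b$, and let $N$ be a normal subgroup of $G$ fixing each block. The \emph{$N$-colour} of an arc $(B,B')$ of $\Ga_\BB$ is the normal subgroup $N_{(B)}N_{(B')}$ of $N$. We call it a colour \emph{at} $B$ and \emph{at} $B'$. The group $G$ permutes the colours transitively by conjugation.

\begin{lemma}\label{Colour}
There are integers $s(b)$ and $e(b)$ such that the following hold. There are at most $s(b)$ colours at $B$, and their intersection is $N_{(B)}$. If $x\in G$ normalizes every colour, then $x^{e(b)}$ centralizes $N$.
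\end{lemma}

\begin{proof}
The colours at $B$ contain $N_{(B)}$, which has index at most $b!$ in $N$. This bounds their number. Their intersection is $N_{(B)}$ by Lemma~\ref{Twin}(a). If $x$ normalizes every colour, then it acts on every $N/N_{(B)}$. So $x^{(b!)!}$ centralizes all these quotients, and hence centralizes $N$.
\end{proof}

\begin{lemma}\label{Key}
Let $\BB$ be a $G$-invariant partition with blocks of size $b$. Then the size of the twin classes of $\Ga_\BB$ is bounded in terms of $k$ and $b$.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $k$ and $b$. Let $\TT$ be the partition of $\Omega$ obtained by merging twin blocks. Let $K$ and $M$ be the kernels of $G$ on $\BB$ and on $\TT$. We shall bound the orbits of $F^*(M/K)$.

\step1{Let $\BB'$ be a $G$-invariant partition between $\BB$ and $\TT$, with blocks of size $b'$ and kernel $N$. There is $e'=e'(b')$ such that $x^{e'}$ centralizes $N$ for all $x\in M$.}

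Let $(W,W')$ be an arc of $\Ga_\TT$, and let $W$ and $W'$ each consist of $h$ blocks of $\BB'$. All $h^2$ pairs $(B,B')$ of blocks with $B\subseteq W$ and $B'\subseteq W'$ are arcs of $\Ga_{\BB'}$. So $G_W\cap G_{W'}$ is transitive on them. Consider their $N$-colours, and put $s=s(b')$. By transitivity, a colour which occurs at a block occurs there on at least $h/s$ of these arcs. Thus each colour occurs on at least $(h/s)^2$ of the $h^2$ arcs, and there are at most $s^2$ colours between $W$ and $W'$. The group $M$ permutes them. Hence $x^{(s^2)!}$ normalizes every colour for $x\in M$, and Lemma~\ref{Colour} applies.

\step2{Let $A\le M$ be a cyclic normal $p$-subgroup of $G$. Then $|A|\le2\beta^3$, where $\beta$ is the largest power of $p$ not exceeding $b$.}

Suppose not. Let $(u,v)$ be any arc, with $u\in B\in\BB$ and $v\in B'\in\BB$. Let $U$ and $U'$ be the orbits of $B$ and $B'$ under $A$. Since $A$ is semiregular, they have length $h\ge|A|/\beta$, a power of $p$. Every pair in $U\times U'$ is an arc of $\Ga_\BB$. So $G_U\cap G_{U'}$ is transitive on $U\times U'$, and hence so is a Sylow $p$-subgroup $S$ of it.

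Thus $S_B$ is transitive on $U'$, and $|S_B:S_u|\le\beta$. The blocks in $U'$ cover at most $b$ orbits of $A$ on $\Omega$, so the stabilizer $S_1$ of $v^A$ in $S_u$ has index at most $\beta$. Therefore $|v^{S_1}|\ge h/\beta^2>2$.

Identify $v^A$ with $\ZZ_{|A|}$, taking $v=0$. Then $S_1$ acts as a $p$-group of affine maps $x\mapsto\alpha x+\gamma$, and $\alpha\equiv1\pmod p$. If $p=2$, those with $\alpha\equiv1\pmod4$ form a subgroup of index at most $2$. So some element of $S_1$ has $\gamma\ne0$, and has $\alpha\equiv1\pmod4$ if $p=2$. The images $\gamma(1+\alpha+\dots+\alpha^{i-1})$ of $0$ under its powers run through all multiples of $\gamma$. Hence $(u,v^z)$ is an arc for each $z\in A$ of order $p$. As $(u,v)$ was arbitrary, this contradicts Lemma~\ref{Twin}(b).

\step3{$O_p(M/K)=1$ unless $p$ is bounded.}

Let $p>\max\{b,e'(b),4k^2\}$, and suppose that $N/K\le M/K$ is a nontrivial elementary abelian normal $p$-subgroup of $G/K$. The order of $K$ is prime to $p$, and the $p$-elements of $M$ centralize $K$ by Step 1. So $N=K\times A$, where $A$ is an abelian normal $p$-subgroup of $G$. It is cyclic by Lemma~\ref{Abelian}(b). Now Step 2 gives $|A|\le2$, a contradiction.

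\step4{For bounded $p$, the orbits of $O_p(M/K)$ on $\BB$ have bounded length.}

Let $p^a$ be this length. Put $h=2b^3\,k!\,(4k^2)!$, and suppose that $p^a>h$. Go up a chief series of $G/K$ through $O_p(M/K)$. By Lemma~\ref{Affine}, each step multiplies the orbit length by at most $4k^2p$. So some term has orbit length $p^i$ with $h<p^i\le4k^2ph$. Its orbits give a partition $\BB'$ between $\BB$ and $\TT$, with bounded block size $b'=bp^i$.

Let $N$ be the kernel of $G$ on $\BB'$, and let $S$ be the Sylow $p$-subgroup of $C\cap N$. Then $|S|\le b'$. By Lemma~\ref{Weight}(c), $|S|>h/k!$, and the Sylow $p$-subgroup of $C\cap M$ has order at least $p^a/k!$. If $p^a\ge k!\,b'e'(b')$, then $S$ consists of $e'(b')$-th powers of elements of $M$. So $S\le\Zen(N)$ by Step 1. By Lemma~\ref{Abelian}(b), $O_p(\Zen(N))^{(4k^2)!}$ is then a cyclic normal $p$-subgroup of $G$ of order greater than $2b^3$. This contradicts Step 2, so $p^a<k!\,b'e'(b')$.

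\step5{The components of $M/K$ have types of bounded order.}

Let $N/K$ be the product of the components of $M/K$ of type $T$, and suppose that $T$ is large in terms of $k$ and $b$. By Lemma~\ref{Semisimple}, $T$ is alternating or linear, so $\exp(T)>e'(b)$. By Step 1 and Lemmas~\ref{Central} and~\ref{Large}, $N/K$ is quasisimple. It acts naturally on each of its orbits on $\BB$, by Lemma~\ref{Semisimple}. Let $(B,B')$ be an arc of $\Ga_\BB$. Since $N\le M$, the pair $(B,(B')^x)$ is an arc for every $x\in N$. But $\pi((B')^x)$ runs through all points or through all hyperplanes. So none of (I), (II), (III) holds for all arcs, a contradiction.

\smallskip
By Steps 3--5 and Lemma~\ref{Semisimple}, $F^*(M/K)$ is a product of boundedly many normal subgroups of $G/K$, each with bounded orbits on $\BB$. So its own orbits are bounded. By Step 1, there is a bounded $e$ such that $(C\cap M)^e$ centralizes the preimage $F$ of $F^*(M/K)$. Hence $(C\cap M)^e\le F$. The elements of $F$ have bounded order, so $|C\cap M|$ is bounded. By Lemma~\ref{Weight}(c), so is the block size of $\TT$.
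\end{proof}

We also need to lift components from a quotient.

\begin{lemma}\label{Lift}
Let $\BB$ be a $G$-invariant partition with blocks of size $b$ and kernel $K$. Let $N/K$ be a quasisimple normal subgroup of $G/K$ whose type is large enough in terms of $k$ and $b$. Then $N=LK$ for a large component $L$ of $G$ which centralizes $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Semisimple}, $N/K$ acts naturally on each of its orbits on $\BB$. We regard it as a quotient of $S=\Alt_m$ or $\SL_d(q)$. Since $K$ normalizes the $K$-colours, $S$ acts on them. By Lemmas~\ref{Colour} and~\ref{Central}, it suffices to show that this action is trivial.

Let $H$ be the stabilizer in $S$ of the colour of an arc $(B,B')$. It contains subgroups of index at most $s=s(b)$ in $S_B$ and in $S_{B'}$, and $\pi(B)\ne\pi(B')$. If $S=\Alt_m$, then $H$ contains two distinct point stabilizers, so $H=S$.

If $d\ge3$, then $H$ contains $Q_B$ and $Q_{B'}$. By duality we may assume that $\pi(B)$ is a point. Then $Q_B$ is transitive on the other points and contains all transvections with centre $\pi(B)$, while $Q_{B'}$ moves $\pi(B)$. So $H$ contains all transvections, and $H=S$.

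If $d=2$, then $H$ meets two distinct root subgroups in subgroups of order at least $q/s$. Its image in $\PSL_2(q)$ therefore fixes no point and has index at most $s^2(q+1)$. So $H=S$ by Proposition~\ref{Simple}(c).
\end{proof}

\subsection{The reduced case}

From now on, \emph{bounded} means bounded in terms of $k$. Let $E_0$ be the product of the small components of $G$. By Lemma~\ref{Semisimple}, there is $R=R(k)\ge16k^4$ which bounds the length of the orbits of $E_0$. Call $(\Ga,G,c)$ \emph{reduced} if, whenever a normal subgroup of $G$ has orbits of length at most $R$, each of these orbits lies in one cycle of $c$. In that case $C_B$ is transitive on each such orbit $B$.

\begin{lemma}\label{Reduced}
Suppose that $(\Ga,G,c)$ is reduced and that $c$ is a square in $G$. Let $A$ be a maximal abelian normal subgroup of $G$, and let $m$ be the least common multiple of the degrees of the large components. Then $A$ is cyclic, and $n/(m|A|)$ is bounded.
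\end{lemma}

\begin{proof}
We determine the generalized Fitting subgroup of $\Cen_G(A)$.

\step1{Every abelian normal subgroup of $G$ is cyclic.}

Otherwise $G$ has a noncyclic elementary abelian normal $p$-subgroup $V$. By Lemmas~\ref{Abelian}(a) and~\ref{Affine}, its orbits have length $p^d$ with $d\ge2$ and $p^{d-1}\le4k^2$. So $p^d\le R$. Since the triple is reduced, Lemma~\ref{Affine} gives $p^d=4$.

Choose a $V$-orbit $B$ for which the Sylow $2$-subgroup $\la y\ra$ of $C_B$ is smallest. Then $y$ fixes every $V$-orbit, and so normalizes every $V$-colour. It acts on $B$ as a $4$-cycle, so it normalizes only one subgroup of order $2$ in $V/V_{(B)}$. The colours at $B$ all have the same order, and therefore coincide. By Lemma~\ref{Colour} they equal $V_{(B)}$. By arc-transitivity and connectivity, $V_{(B)}=1$ and $|V|=4$. As $c$ is a square, it induces an automorphism of odd order on $V$. So $y$ centralizes $V$, a contradiction.

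\step2{$|E_0|$ is bounded.}

For an $E_0$-orbit $B$, let $\mathcal S(B)$ be the set of small components which are nontrivial on $B$. Its size is bounded and independent of $B$. It suffices to show that $\mathcal S(B)=\mathcal S(B')$ for the arcs $(B,B')$ of $\Ga_{E_0}$.

Suppose not. The product $J$ of the members of $\mathcal S(B)\setminus\mathcal S(B')$ fixes $B'$ pointwise. Its orbits on $B$ have a common length $l>1$, which is independent of the arc. By Lemma~\ref{FullCycle}, they are the orbits of a subgroup of $C_B$. So they are all invariant under an element $z\in C$ of prime order dividing $l$. Hence $(u^z,v)$ is an arc for every arc $(u,v)$, contrary to Lemma~\ref{Twin}(b).

\step3{Let $F$ be the Fitting subgroup of $\Cen_G(A)$. Then $\Zen(F)=A$, and $|F:A|$ is bounded.}

The first assertion holds by the maximality of $A$. For the second we begin as in the theory of primitive soluble linear groups (compare \cite[\S1]{MW}). Let $P=O_p(F)$ and $A_p=O_p(A)$, and suppose that $P\ne A_p$. Put $U/A_p=\Omega_1(\Zen(P/A_p))$. Then $\Zen(U)=A_p$, so commutation is a nondegenerate alternating form on $U/A_p$. The automorphisms of $U$ which are trivial on $A_p$ and on $U/A_p$ number at most $|U/A_p|$, so they are inner. Hence $P=U\Cen_P(U)$. The normal subgroup $\Cen_P(U)/A_p$ of $P/A_p$ meets $U/A_p$ trivially, so it is trivial. Thus $P=U$, and $|P:A_p|=p^{2j}$ for some $j\ge1$.

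As $A$ is semiregular, $P_u$ embeds in $P/A_p$ as a totally isotropic subspace. So the orbits of $P/A_p$ on the set of $A_p$-orbits have length $p^{2j}/|P_u|\ge p^j$. This length is at most $4k^2p$ by Lemma~\ref{Affine}. It therefore suffices to show that $p\le4k^2$.

Suppose that $p>4k^2$. Then $j=1$ and $|P_u|=p$. The group $H=\Omega_1(P)$ has exponent $p$ and is not cyclic. By Step 1 it is extraspecial of order $p^3$. It is faithful on an orbit $B$, which has length $p^2$. A generator $g$ of $(C_B)^B$ has weight less than $p$, so it is a $p^2$-cycle. In the $p$-group $X=H^B\la g\ra$, the subgroup $\Zen(H^B)$ is central, and so lies in $\la g\ra$. Hence $|X|=p^4$. As $p\ge5$, the group $X$ is a regular $p$-group in the sense of P.~Hall. It is generated by $H^B$ and a point stabilizer, both of exponent $p$. So $X$ has exponent $p$, whereas $g$ has order $p^2$. This proves Step 3.

\smallskip
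The element $c$ centralizes $A\cap C$, which has bounded index in $A$ by Lemma~\ref{Abelian}(d). So a bounded power of $c$ centralizes $A$. By Step 3, only boundedly many automorphisms of $F$ centralize $A$. With Step 2, this gives a bounded $w$ such that $c^w$ centralizes $FE_0$.

For a large component of degree $m_i$, the set $\pi(\Omega)$ has $m_i$ or $2m_i$ elements. By Lemma~\ref{Weight}, $c^{2\,k!\,m_i}$ is trivial on this set, and so centralizes the component. Therefore $c^{2\,k!\,wm}$ centralizes $F^*(\Cen_G(A))$, and so lies in $\Zen(F)=A$. The order of $c$ is at least $n/k$. Hence $n\le2k\cdot k!\,wm|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-1}]
Replacing $c$ by $c^2$ and $k$ by $2k$, we may assume that $c$ is a square.

Start with the partition $\BB$ into singletons. Suppose that $\Ga_\BB$ is twin-free but that $(\Ga_\BB,G^\BB,c^\BB)$ is not reduced. Merge the blocks in each orbit of a normal subgroup which violates the definition, and then merge twins. The new quotient is twin-free, and $c$ has fewer cycles on it. By Lemma~\ref{Key}, the new block size is bounded in terms of $k$ and the old block size. After fewer than $k$ steps we reach a partition $\BB$, with bounded block size $b$, for which the triple is reduced.

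Let $K$ be the kernel of $G$ on $\BB$, and let $Z/K$ be a maximal abelian normal subgroup of $G/K$. Then (2) holds by Lemma~\ref{Reduced}. Fix a bounded $n_1\ge n_0$ such that Lemma~\ref{Lift} applies to types of order greater than $n_1$. We are free to take $n_1$ as large as we wish in terms of $k$. The components of $G/K$ of these types are normal by Lemma~\ref{Large}, and they lift to large components $L_1,\dots,L_r$ of $G$. Their product $E$ centralizes $K$ and $Z/K$. Being perfect, it centralizes $Z$. With Lemma~\ref{Large}, this proves (1).

The other large components of $G/K$ have bounded degrees. So Lemma~\ref{Reduced} gives
\begin{equation}\label{Eq-n}
n\le f_0\,|Z/K|\lcm(m_1,\dots,m_r)
\end{equation}
for some bounded $f_0$. Let $\pi_i$ be the map $\pi$ belonging to $L_i$. The map $(\pi_1,\dots,\pi_r)$ takes $m_1\cdots m_r$ values on each $E$-orbit, and is constant on $Z$-orbits. Each $Z$-orbit has length at least $|Z/K|$, since $Z/K$ is semiregular on $\BB$. Thus each $EZ$-orbit has length at least $|Z/K|\,m_1\cdots m_r$. Comparison with \eqref{Eq-n} proves (3).

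For (4), consider the $K$-colours of $\Ga_\BB$. They are all normalized by $EK$. The stabilizer $Z_1$ in $Z$ of one colour is normal in $G$, because $Z/K$ is cyclic. So it is the stabilizer of every colour. By Lemma~\ref{Colour}, the group $Z_2=\Cen_{Z_1}(K)$ satisfies $|Z_1:Z_2K|\le e(b)$. It is abelian, since $Z_2\cap K$ is central in it with cyclic quotient. By Lemma~\ref{Abelian}(b) and (d), the normal subgroup $A=Z_2^{\,2\cdot k!\,(4k^2)!}$ lies in $C$. Also $|Z_1:AK|$ is bounded.

Let $(H,H_1)$ be $(Z,Z_1)$ or $(EZ,EZ_1)$, and let $B,B'\in\BB$. To each $x\in H$ for which $(B,(B')^x)$ is an arc, of colour $\kappa$ say, attach the pair $(\kappa,\kappa^{x^{-1}})$. It consists of a colour at $B$ and a colour at $B'$, so there are at most $s(b)^2$ such pairs. If $x$ and $y$ give the same pair, then $x^{-1}y\in H_1$. Hence the out-neighbours of $B$ in one $H$-orbit on $\BB$ lie in at most $s(b)^2$ orbits of $H_1$. Taking $H=EZ$ and using (3), we obtain (4). Taking $H=Z$, we obtain the following statement, which is needed later:
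\begin{equation}\label{Eq-A}
\begin{gathered}
\text{the out-neighbours of a vertex in one $Z$-orbit}\\
\text{lie in boundedly many $A$-orbits.}
\end{gathered}
\end{equation}
This completes the proof.
\end{proof}

\section{Examples of graphs}\label{Sec-ex}

This section defines the digraphs in Theorems~\ref{Thm-2} and~\ref{Thm-3}. Let $V=\FF_q^d$.

\begin{example}\label{Ex-factors}
For $d\ge3$, the graph $B(\PG(d-1,q))$ joins each point of $\PG(V)$ to the hyperplanes containing it. For $d\ge3$, the \emph{pairing digraph} $\PP(d,q)$ has as vertices the nonzero vectors of $V$ and of $V^*$, with arcs in both directions between $x$ and $\varphi$ when $\varphi(x)=1$. We call these two graphs \emph{two-sided}. The pairing digraph $\PP(2,q)$ has vertex set $V\setminus\{0\}$, with an arc $(x,y)$ when $\det(x,y)=1$. It and $\KK_m$ are regarded as having one side.

The \emph{scalar group} of $\PP(d,q)$ is $\FF_q^*$, acting by multiplication. The scalar groups of $\KK_m$ and $B(\PG(d-1,q))$ are trivial. In every case, if $(x,y)$ is an arc and $\lambda$ is a scalar, then $(\lambda x,\lambda^{-1}y)$ is an arc.
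\end{example}

\begin{lemma}\label{Singular}
Let $\Phi$ be a digraph in Example~\ref{Ex-factors}, of out-valency $\nu$, and let $N$ be the matrix of the arcs starting on one side. The largest singular value of $N$ is $\nu$, and the others are at most $\sqrt\nu$.
\end{lemma}

\begin{proof}
Up to a multiple of the all-ones matrix, $NN^{\mathsf T}$ is $I$ for $\KK_m$, is $q^{d-2}I$ for $B(\PG(d-1,q))$, and is $q^{d-1}I-q^{d-2}J_0$ for $\PP(d,q)$. Here $J_0$ is the matrix of the relation of proportionality, which is positive semidefinite. So the eigenvalues on the orthogonal complement of the constant vectors are at most $\nu$.
\end{proof}

\begin{example}\label{Ex-product}
Let $\Phi_1,\dots,\Phi_r$ be as in Example~\ref{Ex-factors}, and let $\Lambda$ be the direct product of their scalar groups. Let $\Sigma$ be a digraph, not necessarily connected, with an action of $\Lambda$ on its vertices such that $(u^\lambda,v^{\lambda^{-1}})$ is an arc whenever $(u,v)$ is. If some $\Phi_i$ is two-sided, we require $\Sigma$ to be bipartite with $\Lambda$-invariant sides, and we label all pairs of sides by $+$ and $-$.

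In the direct product $\Sigma\times\Phi_1\times\dots\times\Phi_r$, keep the vertices $(u,x)=(u,x_1,\dots,x_r)$ whose labelled coordinates all have the same label. Then identify $(u^\lambda,x)$ with $(u,\lambda x)$ for all $\lambda\in\Lambda$. The resulting quotient digraph is the \emph{twisted product} $\Sigma\otimes\Phi_1\otimes\dots\otimes\Phi_r$. If all the $\Phi_i$ are complete graphs, it is the ordinary direct product.
\end{example}

\begin{example}\label{Ex-covers}
Let $d\ge2$, and let $D$ be the subgroup of index $\rho$ in $\FF_q^*$. The vertices of the bipartite graph $\Ga(d,q,\rho)$ are the $D$-orbits of nonzero vectors of $V$ and of $V^*$, and $Dx$ is adjacent to $D\varphi$ when $\varphi(x)\in D$. This graph is a $2$-arc-transitive dihedrant; see \cite{QDK,Jin}. For $d\ge3$ it is $\Sigma\otimes\PP(d,q)$, where $\Sigma$ is the matching $\lambda\sim\lambda^{-1}$ between two copies of $\FF_q^*/D$.

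If $d=2$ and $-1\in D$, the \emph{Mathon graph} $\MM(q,\rho)$ has as vertices the $D$-orbits on $V\setminus\{0\}$, with $Dx$ adjacent to $Dy$ when $\det(x,y)\in D$; see \cite[\S12.5]{BCN}. It contains a triangle, given by $(1,0)$, $(0,1)$ and $(1,1)$.

The bi-dihedrants $\mathcal G_{2,q}$, $\mathcal G^{(1)}_{d,q}$ and $\mathcal G^{(2)}_{d,q}$ of \cite{PYZ} are $\MM(q,2)$, $B(\PG(d-1,q))[\overline\KK_2]$ and $\Ga(d,q,2)$ respectively.
\end{example}

\begin{example}\label{Ex-PX}
For $l\ge5$, take the vertex set $\ZZ_l\times\ZZ_2\times\ZZ_2$, and join $(i,x,y)$ to $(i+1,y,z)$ for all $x,y,z$. This Praeger--Xu graph \cite{PX} is a connected twin-free arc-transitive $4$-circulant, with automorphism group $\ZZ_2\wr\mathrm D_{2l}$. The group has no components, and its cyclic normal subgroups have order at most $2$. So $K$ cannot be omitted from Theorem~\ref{Thm-1}, and the number of vertices of $\Ga_{EA}$ cannot be bounded.
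\end{example}

\section{Proof of Theorem~\ref{Thm-2}}\label{Sec-2}

After identifying twins, we have a connected twin-free $G$-arc-transitive digraph $\Ga$ on $\Omega$, and an element $c\in G$ of weight at most $k$. We use the notation of the proof of Theorem~\ref{Thm-1}. Regard $L_i$ as a quotient of $S_i=\Alt_{m_i}$ or $\SL_{d_i}(q_i)$, and put $S=S_1\times\dots\times S_r$. Define
\[
\Phi_i=\begin{cases}
\KK_{m_i}&\text{if $S_i$ is alternating, or $d_i\ge3$ and (I) holds},\\
B(\PG(d_i-1,q_i))&\text{if (II) holds},\\
\PP(d_i,q_i)&\text{if $d_i=2$ or (III) holds}.
\end{cases}
\]
In the first two cases the vertex set is $\pi_i(\Omega)$. The group $S_i$ acts on $\Phi_i$, transitively on the arcs starting on a given side. Each vertex $x$ of $\Phi_i$ determines an element $\bar x$ of $\pi_i(\Omega)$, and the scalar group is regular on the vertices with a given $\bar x$.

\begin{lemma}\label{Stab}
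If $\bar x=\pi_i(u)$, then the stabilizer of $x$ in $S_i$ fixes $u$.
\end{lemma}

\begin{proof}
If $S_i$ is alternating or $\Phi_i$ is a pairing digraph, this is the definition of a natural action. Otherwise $d_i\ge3$, and the stabilizer of $x$ is $P_u$. Now $S_i$ is transitive on pairs of independent vectors, on pairs of independent covectors, and on pairs of a nonzero vector and a nonzero covector annihilating it. So $P_u\subseteq Q_uQ_v$ for every neighbour $v$ of $u$, and Lemma~\ref{Twin}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-2}]
If $\Phi_i$ is two-sided, then $\pi_i$ gives a bipartition of $\Ga$. A connected digraph has at most one bipartition, so we can label the sides of $\Ga$ and of all two-sided $\Phi_i$ consistently. Let $\Phi$ be the part of $\Phi_1\times\dots\times\Phi_r$ on which the labels agree. Then $S$ is transitive on each side of $\Phi$, and on the arcs starting there.

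Choose a base vertex $x_0$ on each side of $\Phi$. Let $\Delta$ be the set of $u\in\Omega$ for which $(\pi_1(u),\dots,\pi_r(u))=\bar x_0$ for a base vertex $x_0$. For such $u$ and $x_0$, and for $g\in S$, put
\[
[u,x_0^g]=u^g.
\]
This is well defined by Lemma~\ref{Stab}, and every vertex of $\Ga$ has this form. The rule $u^\lambda=[u,\lambda x_0]$ defines an action of $\Lambda$ on $\Delta$, and $[u^\lambda,x]=[u,\lambda x]$. Conversely, suppose that $[u,x]=[u',x']$. Then $\bar x=\bar x'$, so $x=\lambda x'$ for some $\lambda$, and hence $u'=u^\lambda$.

Define $\Sigma$ on $\Delta$ by making $(u,v)$ an arc if $([u,x],[v,y])$ is an arc of $\Ga$ for some arc $(x,y)$ of $\Phi$ between the appropriate sides. By the transitivity of $S$, this then holds for every such $(x,y)$. If $(u,v)$ is an arc, then so is $(u^\lambda,v^{\lambda^{-1}})$. By the choice of the $\Phi_i$, any arc $([u,x],[v,y])$ of $\Ga$ can be rewritten, by rescaling $y$, so that $(x,y)$ is an arc of $\Phi$. Therefore $\Ga\cong\Sigma\otimes\Phi_1\otimes\dots\otimes\Phi_r$. Parts (1) and (2) follow.

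Since $Z$ centralizes $E$, it preserves $\Delta$, and $[u,x]^z=[u^z,x]$ for $z\in Z$. So $Z$ acts on $\Sigma$ by automorphisms. As $|\Delta|=n/(m_1\cdots m_r)$, inequality \eqref{Eq-n} shows that $Z$ has boundedly many orbits on $\Delta$. Hence an element of $Z$ which generates $Z/K$ has boundedly many cycles on $\Delta$.

Finally, $A$ is cyclic and semiregular. Fix $u\in\Delta$ and an arc $(x,y)$ of $\Phi$ starting on the side of $u$, and put $w=[u,x]$. The injection $v\mapsto[v,y]$ commutes with $Z$, and $v$ is an out-neighbour of $u$ exactly when its image is an out-neighbour of $w$. By \eqref{Eq-A}, the out-neighbours of $u$ therefore lie in boundedly many $A$-orbits. The out-neighbours of $w$ in an $A$-orbit $O$ form a single orbit of $G_w\cap G_O$. This group normalizes $A$, so it acts on $O$ by affine maps. This proves (3).
\end{proof}

\section{Proofs of Theorems~\ref{Thm-3} and~\ref{Thm-4}}

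We recall two standard facts about a connected locally primitive graph $\Ga$ and a normal subgroup $N$ of $\Aut\Ga$. If $N_u\ne1$, then $N_u$ is nontrivial on the neighbours of $u$ by connectivity, and so is transitive on them. In that case $N$ is edge-transitive and has at most two orbits. If $N$ has at least three orbits, then $\Ga$ is a cover of $\Ga_N$.

\begin{proof}[Proof of Theorem~\ref{Thm-3}]
Let $G=\Aut\Ga$. If $\Ga$ has distinct twins, then each neighbourhood is a single twin class by primitivity, and $\Ga=\KK_{m,m}$. So assume that $\Ga$ is twin-free, and apply Theorem~\ref{Thm-1}.

Suppose that $r\ge1$. Then $L_1$ is not semiregular, so it is edge-transitive with at most two orbits. If $\Phi_1$ is not a pairing digraph, then $\pi_1$ is injective on each orbit by Lemma~\ref{Stab}. So $\Ga$ is $\KK_m$, $\KK_{m,m}-m\KK_2$ or $B(\PG(d-1,q))$. Otherwise each orbit consists of the $D$-orbits of nonzero vectors or covectors, with the same $D$ since the orbits have equal length. The edges are given by $\varphi(x)\in aD$ or $\det(x,y)\in aD$, for some $a\ne0$. If there are two orbits, we rescale one of them, and for $d=2$ we identify $y$ with the covector $\det(\,\cdot\,,y)$. This gives $\Ga(d,q,\rho)$. If there is one orbit, then $d=2$ and $-1\in D$. A linear map of determinant $a^{-1}$ then gives an isomorphism onto $\MM(q,\rho)$.

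Suppose that $r=0$. If $K$ is not semiregular, then it has at most two orbits, so $\Ga$ has bounded order and (1) holds. Otherwise $|K|$ is bounded, and $\Cen_Z(K)$ is an abelian normal subgroup of bounded rank and of bounded index in $Z$. By Lemma~\ref{Abelian}(b), $G$ has a cyclic normal subgroup $N$ of bounded index in $Z$. Thus $N$ has boundedly many orbits. If it has at least three, then (1) holds. If not, then $G_u$ fixes each $N$-orbit, and so embeds in $\Aut N$ by Lemma~\ref{Abelian}(c). An abelian primitive group is regular of prime degree, so (2) follows by connectivity.

A graph in (1) has valency less than $f(k)$, and a graph in (2) is not $2$-arc-transitive. A connected $2$-arc-transitive graph with a triangle is complete. Each graph in (4) other than $\KK_m$ is bipartite with a cyclic group regular on both sides, and so is a dihedrant. This proves the last assertion.
\end{proof}

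\begin{proof}[Proof of Theorem~\ref{Thm-4}]
We prove the first assertion for any $C=\la c\ra$ with $c$ of weight at most $k$. Put $\eta=1/(k\cdot k!)$. By Lemma~\ref{Weight}, an orbit of the kernel of $C$ on a block system fills at least a proportion $\eta$ of the block containing it. Applying this to the twin classes, we may assume that $\Ga$ is twin-free, at the cost of a factor $\eta$. We use the notation of Section~\ref{Sec-2}, with $n_1$ so large that each $\Phi_i$ has out-valency at least $4/\eta^4$. By Lemma~\ref{Singular}, the ratio of the second singular value of $\Phi$ to the first is then at most $\eta^2/2$.

Let $(u,v)$ be an arc, and put $U=u^{EA}$ and $U'=v^{EA}$. By Theorem~\ref{Thm-1}(4) and arc-transitivity, each vertex of $U$ has $\delta'\ge\delta/f(k)$ out-neighbours in $U'$. Let $C_1\ge A$ be the kernel of $C$ on the $EA$-orbits. The sets $O=u^{C_1}$ and $O'=v^{C_1}$ are $A$-invariant, and fill proportions $\alpha,\beta\ge\eta$ of $U$ and $U'$.

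Write any arc from $U$ to $U'$ as $([u_0,x],[v_0,y])$, where $(x,y)$ is an arc of $\Phi$. Choose $g\in S$ uniformly at random. Since $E$ is transitive on the $A$-orbits in $U$ and in $U'$, the events $[u_0,x^g]\in O$ and $[v_0,y^g]\in O'$ have probabilities $\alpha$ and $\beta$. Also $(x^g,y^g)$ is a uniformly random arc of $\Phi$ starting on the side of $x$. By the bound on singular values (the expander mixing lemma), both events hold with probability at least $\alpha\beta-\eta^2/2\ge\alpha\beta/2$. If $r=0$ this is trivial, as then $\alpha=\beta=1$.

Averaging over the arcs from $U$ to $U'$, we see that at least a proportion $\alpha\beta/2$ of them go from $O$ to $O'$. The group $C_1$ is transitive on $O$ and preserves $O'$. So $u$ has at least $\beta\delta'/2\ge\eta\delta/(2f(k))$ out-neighbours in $O'\subseteq v^C$. Enlarging $f$ gives the first assertion.

Now let $\Ga\in\mathcal F(d)$ be edge-transitive, with $d\ge3$. It is connected. It is vertex-transitive, since some edge lies inside an orbit of $C$. An orbit of $\Aut\Ga$ on arcs therefore gives a connected arc-transitive digraph of out-valency at least $d/2$. In this digraph, a vertex of the induced cycle has one or two out-neighbours in its own $C$-orbit. Hence $d\le4f(2)$.
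\end{proof}

\end{document}
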